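\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lc}{\mathfrak{c}}
\newcommand{\lp}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cam}{Cam}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
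\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Higgs bundles, spheres and unitary cameral data]{Higgs bundles, spheres\\ and unitary cameral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to homeomorphism, the generic fibre of the Hitchin map on the moduli space of $G_\R$-Higgs bundles, for every connected linear real reductive group $G_\R$. The group need not be quasi-split and the Higgs fields need not be regular. The fibre is the quotient by a compact group $M$ of the set of solutions of one explicit equation, whose unknowns are $2g$ elements of $M$ and one point of a sphere for each branch point of the cameral cover. This follows from a theorem of Narasimhan--Seshadri type, valid for all fibres with reduced cameral cover. As an application we determine the connected components of the generic fibre for semisimple groups.
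\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The moduli space of Higgs bundles for a complex reductive group, introduced by Hitchin \cite{SDE}, maps properly onto a vector space, and the general fibre is a union of abelian varieties \cite{Duke}. Much of what is known about the moduli space rests on this fact. Donagi and Gaitsgory \cite{DG} described the fibres for all complex groups by torus bundles on the cameral cover, and Ng\^o \cite{Ngo} related the singular fibres to local objects through his product formula.

Higgs bundles for a real group $G_\R$ correspond to representations of the fundamental group in $G_\R$. They also have a Hitchin map, but its generic fibres look very different from one group to another. They are finite for split groups and unions of Jacobians for $\mathrm U(p,p)$ \cite{Schap}. For some quaternionic groups they are moduli spaces of rank two bundles \cite{HS}. For $\mathrm{SU}(2,1)$ they are bundles of toric varieties over a Jacobian \cite{Na}. See \cite{PN,BS} for further classical groups.

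A general theory was started by Garc\'ia-Prada and Pe\'on-Nieto \cite{GP}. They consider quasi-split groups and everywhere regular Higgs fields, and describe the resulting stack by an abelian gerbe and by cameral data. Hameister and Morrissey \cite{HM} found the gerbe structure of the regular locus for all real forms, and Fr\"uh \cite{Fruh} described its abelianisation. These results concern an open substack of the fibre and do not take stability into account, so they do not say what the compact fibre of the moduli space is. For $\mathrm U(p,q)$, that fibre has recently been determined up to birational equivalence by Fr\"uh and Pe\'on-Nieto \cite{FP}. The goal of this paper is to determine it, as a topological space, for all real groups.

Let $G_\R$ be a connected linear reductive group with maximal compact subgroup $K$ and Cartan decomposition $\g_\R=\lk\oplus\m_\R$. Let $\la_\R\subset\m_\R$ be a maximal abelian subspace, and let $M$ and $N$ be its centraliser and normaliser in $K$. Let $R^+$ be the set of indivisible positive restricted roots. For $\beta\in R^+$, put
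$$
\lp_\beta=\m_\R\cap(\g_{\beta}\oplus\g_{-\beta}\oplus\g_{2\beta}\oplus\g_{-2\beta}),\qquad d_\beta=\dim\lp_\beta ,
$$
and let $S_\beta\cong S^{d_\beta-1}$ be the unit sphere of $\lp_\beta$. Let $\nu_\beta\in\la_\R$ be a unit normal to $\ker\beta$. For $u\in S_\beta$ there is $\xi\in\lk$, centralising $\ker\beta$, with $[\xi,\nu_\beta]=u$ and $[\xi,u]=-\nu_\beta$. The element
\begin{equation}\label{eq:mu}
\mu_\beta(u)=\exp(\pi\xi)\exp(-\pi\pr\xi)\in N,
\end{equation}
where $\pr$ is the orthogonal projection onto the Lie algebra of $M$, does not depend on $\xi$ (Lemma \ref{lm:mu}).

\begin{thm*}[Theorem \ref{thm:generic}]
Let $X$ be a compact Riemann surface of genus $g\geq2$ and $L$ a base point free line bundle of degree $\ell>0$, for instance the canonical bundle. The generic fibre of the Hitchin map on the moduli space of polystable $L$-twisted $G_\R$-Higgs bundles is homeomorphic to the quotient by $M$ of the space of solutions of
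\begin{equation}\label{eq:main}
\prod_{i=1}^g[A_i,B_i]\ \prod_{\beta\in R^+}\prod_{j=1}^{\ell}\mu_\beta(u_{\beta j})\,\mu_\beta(u'_{\beta j})=1,
\end{equation}
where $A_i,B_i\in M$ and $u_{\beta j},u'_{\beta j}\in S_\beta$.
\end{thm*}

This accounts for the variety of the known examples. For a split group, $M$ is finite and the spheres have dimension $0$. For a complex group, $M$ is a torus and the spheres are circles. The toric varieties for $\mathrm{SU}(2,1)$ come from $2$-spheres. For $\mathrm F_{4(-20)}$ one finds $M=\mathrm{Spin}(7)$ and spheres of dimension $14$.

Section \ref{sec:prelim} recalls what we need about Higgs bundles and introduces metrics which are only piecewise smooth. The idea of the paper is to cut $X$ along circles around the branch points, and to look for a metric which is flat on each piece and makes the Higgs field normal along the circles.

Section \ref{sec:local} treats the pieces containing the branch points. There the Higgs field becomes a holomorphic disc with normal boundary values. These discs form a compact space with a holonomy map to $N$. At a simple branch point this space is $S_\beta$ and the holonomy is $\mu_\beta$ (Proposition \ref{prop:sphere}).

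Section \ref{sec:global} contains the main result, Theorem \ref{thm:main}. Whenever the cameral cover is reduced, however singular, the Hitchin fibre is homeomorphic to a space of \emph{unitary cameral data}: flat $N$-bundles on the complement of the discs, together with holomorphic discs of matching holonomy. This is both an analogue of the theorem of Narasimhan and Seshadri \cite{NS} and a non-abelian form of the product formula.

In Section \ref{sec:generic} we deduce \eqref{eq:main}. We then find complete invariants for the connected components of the generic fibre when $G_\R$ is semisimple, and count the components when there is no Hermitian factor of non-tube type (Theorem \ref{thm:components}). Appendix \ref{sec:Lie} contains the Lie theory used for this.

We end with some remarks on the method and its scope. Cutting a curve along circles and using flat metrics on the pieces goes back to Donaldson \cite{Don}; see also \cite{MW}. The penalised functional of Section \ref{sec:existence} is a variant of the perturbed equation of Uhlenbeck and Yau \cite{UY}. After reduction to rank one, the discs at a simple branch point are the sections of the model Lefschetz fibration computed by Seidel \cite{Seidel}. Equation \eqref{eq:main} has the shape of a quasi-Hamiltonian quotient \cite{AMM}, and spheres do occur in that theory \cite{HJS,KP}, but we use no symplectic structure. Our homeomorphism depends on the choice of the discs and does not describe the complex structure of the fibre. Fibres with non-reduced cameral cover, such as the nilpotent cone, are not covered.

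\section{Higgs bundles and broken metrics}\label{sec:prelim}

\subsection{The Hitchin map}
Let $V$ be a Euclidean vector space and $G_\R\subset \mathrm{GL}(V)$ a closed connected subgroup stable under transposition. We take $K=G_\R\cap\mathrm O(V)$, so that $\m_\R$ consists of symmetric matrices. Let $H$, $\m$ and $\la$ be the complexifications of $K$, $\m_\R$ and $\la_\R$. We use the inner product $\langle A,B\rangle=\mathrm{Re}\tr(AB^*)$ on $\End(V\otimes\C)$. We write $\lc$ for the Lie algebra of $M$ and $\pr$ for the orthogonal projection onto $\lc$. The restricted Weyl group is $W=N/M$.

Let $\chi=(p_1,\dots,p_r):\m\to\la/W\cong\C^r$ be the Chevalley morphism, and let $\la_{reg}$ be the complement of the root hyperplanes. For $v\in\la_{reg}$ we have, by \cite{KR},
\begin{equation}\label{eq:orbit}
\chi^{-1}(\chi(v))=H\cdot v\cong H/M^\C,
\end{equation}
and the gradients $\nabla p_i(v)$ with respect to the trace form are a basis of $\la$. An element $\psi\in\m$ is \textbf{normal} if $[\psi,\psi^*]=0$. Its real and imaginary parts then commute, so it is $K$-conjugate into $\la$. Hence the normal elements of the orbit \eqref{eq:orbit} form the orbit $K\cdot v\cong K/M$.

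Let $X$ be a compact Riemann surface of genus $g\geq2$ and $L$ a holomorphic line bundle. An \textbf{$L$-twisted $G_\R$-Higgs bundle} is a pair $(E,\phi)$, where $E$ is a holomorphic principal $H$-bundle and $\phi\in H^0(X,E(\m)\otimes L)$. We regard $\phi$ as an equivariant map $E\to\m\otimes L$.

For $s\in i\lk$, let $P_s\subset H$ and $\m_s\subset\m$ be the parabolic subgroup and the subspace given by the non-positive eigenvalues of $\ad s$. Following \cite{GGM}, $(E,\phi)$ is \textbf{semistable} if $\deg(\sigma,s)\geq0$ for every $s$ and every holomorphic reduction $\sigma$ to $P_s$ for which $\phi$ takes values in $\m_s$. The degree is recalled in \eqref{eq:CW} below. The pair is \textbf{polystable} if, in case of equality, $\sigma$ comes from a holomorphic reduction to the centraliser of $s$ for which $\phi$ commutes with $s$.

Let $\cM(G_\R)$ be the moduli space of polystable pairs of all topological types \cite{Schmitt}, with its analytic topology. The \textbf{Hitchin map} is
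$$
\cM(G_\R)\longrightarrow\cA=H^0(X,\la\otimes L/W),\qquad(E,\phi)\longmapsto\chi(\phi).
$$
We denote its fibre over $b$ by $\cM_b$. The \textbf{cameral cover} of $b$ is
$$\ol X_b=\{v\in\la\otimes L:\chi(v)\in b(X)\}.$$
It is branched over the zeros of the discriminant $\prod_{\beta\in R^+}\beta^2$ of $b$. We let $\cA^\heartsuit$ be the set of $b$ whose discriminant is not identically zero, that is, whose cameral cover is reduced.

We will meet Dolbeault operators with $L^4$ coefficients. Such an operator is equivalent to a smooth one under a gauge transformation of class $W^{1,4}$, so it defines a holomorphic bundle. The following lemma is standard.

\begin{lm}\label{lm:cont}
Let $(\dbar_n,\phi_n)$ and $(\dbar,\phi)$ be Higgs bundle structures on one smooth bundle, with $\dbar_n\to\dbar$ in $L^4$ and $\phi_n\to\phi$ uniformly. Then, for large $n$, they are represented by a convergent sequence and its limit in the base of a finite dimensional holomorphic family. In particular, if the limit is semistable, the corresponding points of $\cM(G_\R)$ converge.
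\end{lm}
\begin{proof}
We may take $\dbar$ smooth. Let $U$ be the space of harmonic $(0,1)$-forms with values in $\ad E$. The map $W^{1,4}\oplus U\to L^4$, $(\xi,\alpha)\mapsto\dbar\xi+\alpha$, is onto. By the implicit function theorem, gauge transformations tending to $1$ in $W^{1,4}\subset C^0$ move $\dbar_n$ to $\dbar+\alpha_n$, with $\alpha_n\to0$ in $U$. The pairs $(\alpha,\phi')$ with $\alpha\in U$ small and $(\dbar+\alpha)\phi'=0$ form the base of the required family.
\end{proof}

\subsection{Broken metrics}
Fix $b\in\cA^\heartsuit$. Choose disjoint closed discs $D_j=\{|z_j|\leq1\}$, $j=1,\dots,d$, with $d\geq1$, whose interiors contain all the branch points. The coordinate $z_j$, and a trivialisation of $L$, are defined in a neighbourhood of $D_j$. Let $\Sigma$ be the complement of the interiors of the discs, and let $\Gamma=\bigcup\partial D_j$, oriented anticlockwise. We call $\Sigma$ and the $D_j$ the \textbf{pieces} of $X$.

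\begin{defi}
Let $(E,\phi)$ satisfy $\chi(\phi)=b$. A \textbf{broken metric} is a continuous reduction $h$ of $E$ to $K$ which is smooth up to the boundary on each piece. It is \textbf{flat} if its Chern connection is flat on each piece, and \textbf{adapted} if $\phi$ is normal along $\Gamma$.
\end{defi}

Along $\Gamma$ an adapted metric $h$ has unitary frames in which $\phi$ lies in $\la_{reg}$. By \eqref{eq:orbit} and the polar decomposition $N^\C=N\exp(i\lc)$, a broken metric $he^s$, with $s$ Hermitian, is adapted if and only if $s$ commutes with $\phi$ along $\Gamma$. Equivalently, $s|_\Gamma$ lies in $i\lc$ in those frames.

The Chern connections on the discs and on $\Sigma$ restrict to unitary connections $\nabla^+$ and $\nabla^-$ on $\Gamma$. Their difference $J_h=\nabla^--\nabla^+$ is the \textbf{jump} of $h$. The curvature $F_h$, as a distribution, is the curvature on the pieces plus $J_h$ concentrated on $\Gamma$. So for a flat broken metric
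\begin{equation}\label{eq:jump}
\int_X\tr(sF_h)=\int_\Gamma\tr(sJ_h).
\end{equation}
With this meaning of $F_h$, the following formulas from \cite{Simpson} extend to broken metrics by smoothing.

A metric and a reduction $\sigma$ to $P_s$ give a Hermitian section $s_\sigma$ of $\ad E$, pointwise conjugate to $s$. Let $\lambda_1<\lambda_2<\cdots$ be its eigenvalues and $\pi_k$ the projection onto the first $k$ eigenspaces. The Chern--Weil formula reads
\begin{equation}\label{eq:CW}
2\pi\deg(\sigma,s)=i\int_X\tr(s_\sigma F_h)+\sum_k(\lambda_{k+1}-\lambda_k)\|\dbar\pi_k\|^2 .
\end{equation}
Donaldson's functional is
\begin{equation}\label{eq:Don}
\cD(h,he^s)=i\int_X\tr(sF_h)+\int_X\sum_{k,l}\Psi(\lambda_k-\lambda_l)\,|(\dbar s)_{kl}|^2,
\end{equation}
where $\Psi(x)=(e^x-1-x)/x^2$ and the matrix entries are taken, at each point, in a unitary eigenbasis of $s$ with eigenvalues $\lambda_k$. It satisfies $\cD(h,h'')=\cD(h,h')+\cD(h',h'')$, and
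\begin{equation}\label{eq:convex}
\frac{d}{dt}\cD(h,he^{ts})=i\int_X\tr(sF_{he^{ts}}),\qquad\frac{d^2}{dt^2}\cD(h,he^{ts})=\|\dbar s\|^2_{he^{ts}}.
\end{equation}

We use two existence theorems. Fix a K\"ahler form on $X$ and a Hermitian metric on $L$.

\begin{thm}[\cite{GGM}]\label{thm:HK}
A polystable pair $(E,\phi)$ has a smooth metric with $i\Lambda F_h+[\phi,\phi^*]=0$.
\end{thm}

\begin{thm}[\cite{Don}]\label{thm:Dir}
For a holomorphic bundle over a compact connected Riemann surface with non-empty boundary, every smooth metric over the boundary extends uniquely to a flat metric, smooth up to the boundary.
\end{thm}

The flat metric is the limit of a heat flow which preserves holomorphic reductions to reductive subgroups. So Theorem \ref{thm:Dir} applies to the structure groups $H$ and $N^\C$. In particular, each $(E,\phi)$ over $b$ has flat adapted metrics, since the adapted metrics at a point of $\Gamma$ form the contractible space $M^\C/M$.

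\section{The local situation: holomorphic discs}\label{sec:local}

\subsection{Discs with normal boundary values}
Let $D$ be one of the discs. Choose a continuous map $v:\R\to\la_{reg}$ with $\chi(v(t))=b(e^{it})$. It is real analytic.

\begin{defi}
Let $Y$ be the space of continuous maps $\psi:D\to\m$, holomorphic in the interior, such that $\chi(\psi)=b$, $\psi$ is normal on $\partial D$, and $\psi(1)=v(0)$. It has the uniform topology and the adjoint action of $M$.
\end{defi}

\begin{lm}\label{lm:compact}
The elements of $Y$ extend holomorphically to a fixed larger disc, with a uniform bound. Hence $Y$ is compact, and convergence in $Y$ implies $C^\infty$ convergence on $D$.
\end{lm}
\begin{proof}
Since $\psi(e^{it})\in K\cdot v(t)$, the maximum principle bounds $\psi$ uniformly on $D$. Write $v(t)^*=\sum_i a_i\nabla p_i(v(t))$. The coefficients $a_i$ do not change when $v$ is moved by $W$, so they are real analytic functions of $e^{it}$. They extend holomorphically to an annulus which depends only on $b$. Applying elements of $K$ gives $\psi^*=\sum a_i\nabla p_i(\psi)$ on $\partial D$. Therefore
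$$
\psi(z)=\Big(\sum_ia_i(1/\bar z)\,\nabla p_i\big(\psi(1/\bar z)\big)\Big)^*
$$
is a uniformly bounded holomorphic extension to a fixed annulus outside $D$. Montel's theorem gives the rest.
\end{proof}

The bundle $K\to K/M$ has a left invariant connection, with horizontal space $\lc^\perp$. So for $\psi\in Y$ there is a unique path $k_\psi:\R\to K$ with
\begin{equation}\label{eq:lift}
k_\psi(0)=1,\qquad\Ad(k_\psi(t))v(t)=\psi(e^{it}),\qquad\pr(k_\psi^{-1}k_\psi')=0 .
\end{equation}
It is real analytic and depends continuously on $\psi$. The \textbf{holonomy} of $\psi$ is
$$
\mu(\psi)=k_\psi(2\pi).
$$
It takes $v(2\pi)$ to $v(0)$, so it lies in $N$, in a coset of $M$ independent of $\psi$. By uniqueness, $\mu:Y\to N$ is $M$-equivariant and $k_\psi(t+2\pi)=k_\psi(t)\mu(\psi)$.

\subsection{Branch points of rank one}
For $\beta\in R^+$, let $s_\beta\in W$ be the reflection, let $K_\beta$ be the centraliser of $\ker\beta$ in $K$, and put $\m_\beta=\R\nu_\beta\oplus\lp_\beta$. This is the tangent space of a symmetric space of rank one, so $K_\beta$ acts transitively on its unit sphere. The stabiliser of $\nu_\beta$ is $M$. We think of $\pm\nu_\beta$ as the poles of this sphere and of $S_\beta$ as its equator.

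Consider a branch point at which $b=\chi(v_0)$, where exactly one $\beta\in R^+$ vanishes on $v_0$. The map
\begin{equation}\label{eq:chart}
\ker\beta\times\C\to\la/W,\qquad(v',y)\mapsto\chi(v'+\sqrt y\,\nu_\beta),
\end{equation}
is a local biholomorphism at $(v_0,0)$. In this chart $b=(v'(z),y(z))$, and $y$ vanishes to the same order $n$ as the discriminant. After shrinking the disc, changing the coordinate and multiplying the trivialisation of $L$ by a constant, we may assume that $b(D)$ lies in the chart and that $y=z^n$. For one choice of the sign of $\nu_\beta$ we then have
$$
v(t)=v'(e^{it})+e^{int/2}\nu_\beta .
$$
We call such a disc \textbf{standard}.

\begin{prop}\label{prop:sphere}
For a standard disc, $Y$ consists of the maps $v'+\eta$, where $\eta$ is a polynomial of degree at most $n$ such that $t\mapsto e^{-int/2}\eta(e^{it})$ is a path in the unit sphere of $\m_\beta$ starting at $\nu_\beta$. The path $k_\psi$ is its horizontal lift to $K_\beta$.

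If $n=1$, then $Y\cong S_\beta$. The point $u\in S_\beta$ corresponds to
$$
\eta(z)=\frac{z+1}{2}\,\nu_\beta+\frac{z-1}{2i}\,u ,
$$
and $\mu(\psi)$ is the endpoint of the horizontal lift of the meridian from $\nu_\beta$ to $-\nu_\beta$ through $u$.
\end{prop}
\begin{proof}
Let $\psi\in Y$ and $s\in\la_\R\cap\ker\beta$. The function $v\mapsto\tr(sv)$ is invariant under $s_\beta$, so in the chart \eqref{eq:chart} it is a holomorphic function of $\chi(v)$. Taking gradients gives $s=\sum f_i(\chi(v))\nabla p_i(v)$, with $f_i$ holomorphic on the chart. The map
$$
z\longmapsto\sum_if_i(b(z))\,\nabla p_i(\psi(z))
$$
is holomorphic on $D$, and its value at $e^{it}$ is $\Ad(k_\psi(t))s\in\m_\R$. A holomorphic map with real boundary values is constant. So $k_\psi(t)$ fixes $s$, and $k_\psi$ lies in $K_\beta$.

Put $\eta=\psi-v'$. Then $e^{-int/2}\eta(e^{it})=\Ad(k_\psi(t))\nu_\beta$ is a real unit vector. In particular $\eta=z^n\eta^*$ on $\partial D$, and comparing Fourier coefficients shows that $\eta$ is a polynomial of degree at most $n$.

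Conversely, let $\eta$ be as in the statement. By transitivity of $K_\beta$, the map $\psi=v'+\eta$ has $\psi(e^{it})\in K\cdot v(t)$. So it is normal on $\partial D$, and $\chi(\psi)=b$ on $\partial D$ and hence on $D$.

For $n=1$ the path has the form $\cos(t/2)\nu_\beta+\sin(t/2)u$ with $u\in\m_\beta$. It has unit length exactly when $u\in S_\beta$.
\end{proof}

\begin{lm}\label{lm:mu}
For $u\in S_\beta$ there is $\xi\in\mathrm{Lie}(K_\beta)$ with $[\xi,\nu_\beta]=u$ and $[\xi,u]=-\nu_\beta$. For any such $\xi$, the holonomy of the disc corresponding to $u$ is the element $\mu_\beta(u)$ of \eqref{eq:mu}. If $u\in\g_\beta\oplus\g_{-\beta}$, one can take $\pr\xi=0$, and then $\mu_\beta(-u)=\mu_\beta(u)^{-1}$.
\end{lm}
\begin{proof}
The components of $u$ in the root spaces generate a subalgebra which is stable under transposition, contains $\nu_\beta$ and centralises $\ker\beta$. It is isomorphic to $\mathfrak{sl}(2,\R)$ or to $\mathfrak{su}(2,1)$ \cite[Ch.~IX, \S3]{Helgason}. Its compact part acts as $\mathfrak{so}(2)$ on $\R^2$ or as $\mathfrak u(2)$ on $\C^2$. In both cases every great circle is the orbit of a one-parameter subgroup, which gives $\xi$. In the first case $\xi$ is a sum of root vectors, so $\pr\xi=0$.

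The path $k(\tau)=\exp(\tau\xi)\exp(-\tau\pr\xi)$, $0\leq\tau\leq\pi$, lifts the meridian. It is horizontal because $k^{-1}k'=\Ad(\exp(\tau\pr\xi))(\xi-\pr\xi)$ is orthogonal to $\lc$.
\end{proof}

Changing the sign of $\nu_\beta$ replaces $\mu_\beta(u)$ by $\mu_\beta(-u)$, so this sign will play no role.

\section{The global situation: unitary cameral data}\label{sec:global}

\subsection{Cameral data and configurations}
Choose a base point in $\Sigma$ and a point of $\ol X_b$ above it. Choose generators of $\pi_1(\Sigma)$ with
$$
\prod_{i=1}^g[\gamma_i,\gamma_i']\prod_{j=1}^dc_j=1,
$$
where $c_j$ follows an arc to the point $z_j=1$, goes once around $\partial D_j$, and returns. Paths are composed so that holonomy is a homomorphism. The cover $\ol X_b|_\Sigma$ is a principal $W$-bundle for the action $v\cdot w=w^{-1}v$, so it has a monodromy $\pi_1(\Sigma)\to W$. Lifting the $j$-th arc to $\ol X_b$ fixes a map $v_j:\R\to\la_{reg}$, and hence a space $Y_j$ as in Section \ref{sec:local}.

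\begin{defi}
A \textbf{unitary cameral datum} is a tuple $(\rho,\psi_1,\dots,\psi_d)$, where $\rho:\pi_1(\Sigma)\to N$ is a homomorphism lifting the monodromy of $\ol X_b$, and $\psi_j\in Y_j$ satisfies $\mu(\psi_j)=\rho(c_j)$. These form a compact space $\Cam_b$, on which $M$ acts by conjugation.
\end{defi}

\begin{thm}\label{thm:main}
For every $b\in\cA^\heartsuit$ there is a homeomorphism
$$
\Cam_b/M\cong\cM_b .
$$
The automorphism group of a polystable Higgs bundle is the complexification of the stabiliser in $M$ of its cameral datum.
\end{thm}

For the proof we need to glue discs whose holonomy does not match.

\begin{defi}
A \textbf{configuration} consists of a lift $\rho$ of the monodromy, discs $\psi_j\in Y_j$, and maps $m_j\in W^{1,2}_{loc}(\R,M)$ such that
\begin{equation}\label{eq:period}
m_j(t+2\pi)=\mu(\psi_j)^{-1}\,m_j(t)\,\rho(c_j).
\end{equation}
Cameral data are the configurations with all $m_j=1$.
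\end{defi}

A configuration defines a Higgs bundle over $b$, as follows. Let $P_\rho$ be the flat $N$-bundle on $\Sigma$ with holonomy $\rho$. The projection $P_\rho\to P_\rho/M=\ol X_b|_\Sigma\subset\la\otimes L$ is equivariant, and defines a holomorphic Higgs field on $P_\rho\times_NH$. Let $e_j^-(t)$ be the frame obtained by parallel transport of the base frame along the $j$-th arc and then along $\partial D_j$. On $D_j$ take the trivial bundle, with frame $e_j^+$ and Higgs field $\psi_j$. Glue the two by
\begin{equation}\label{eq:glue}
e_j^-(t)=e_j^+\cdot k_{\psi_j}(t)\,m_j(t).
\end{equation}
This is well defined on the circle by \eqref{eq:period}, and the Higgs fields agree by \eqref{eq:lift}.

A $W^{1,2}$ function on the circle has a harmonic extension of class $W^{1,4}$ on the disc. Writing the gluing map as a smooth one times an exponential, we see that the glued bundle has a Dolbeault operator with $L^4$ coefficients. In the same way, if configurations converge, with the $m_j$ converging in $W^{1,2}_{loc}$, then their Higgs bundles converge as in Lemma \ref{lm:cont}. For a cameral datum the gluing is real analytic, so it extends holomorphically to an annulus. Declaring $P_\rho$ and the $e_j^+$ unitary then defines a flat adapted broken metric.

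\begin{lm}\label{lm:config}
Every Higgs bundle over $b$ with a flat adapted metric $h$ comes from a configuration with smooth $m_j$. In the frame $e_j^-$,
\begin{equation}\label{eq:prJ}
\pr J_h=-m_j^{-1}dm_j .
\end{equation}
\end{lm}
\begin{proof}
By \eqref{eq:orbit}, the frames over $\Sigma$ in which $\phi$ lies in $\la\otimes L$ form a holomorphic $N^\C$-bundle, whose quotient by $M^\C$ is $\ol X_b|_\Sigma$. Since $h$ is adapted, $h|_\Gamma$ comes from a metric on this bundle. By existence and uniqueness in Theorem \ref{thm:Dir}, so does $h|_\Sigma$. This gives $P_\rho$. On $D_j$ let $e_j^+$ be the parallel unitary frame equal to $e_j^-(0)$ at $z_j=1$. In this frame $\phi$ is an element $\psi_j$ of $Y_j$. In each of the frames $e_j^-(t)$ and $e_j^+k_{\psi_j}(t)$ it equals $v_j(t)$, so these frames differ by an element $m_j(t)\in M$.

Put $f=k_{\psi_j}m_j$. In the frame $e_j^-$ we have $\nabla^-=d$ and $\nabla^+=d+f^{-1}df$. Now \eqref{eq:prJ} follows from \eqref{eq:lift}.
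\end{proof}

\subsection{Polystability and uniqueness}
Let $h$ be the metric of a cameral datum. By \eqref{eq:jump} and \eqref{eq:prJ},
\begin{equation}\label{eq:crit}
\int_X\tr(sF_h)=0\quad\text{whenever $s$ commutes with $\phi$ along }\Gamma.
\end{equation}

\begin{prop}\label{prop:inj}
The Higgs bundle of a cameral datum is polystable, and its automorphism group is the complexification of the stabiliser of the datum. Two data give isomorphic Higgs bundles if and only if they are conjugate under $M$.
\end{prop}
\begin{proof}
Let $\sigma$ be a reduction to $P_s$ for which $\phi$ takes values in $\m_s$. Decompose $\phi=\sum_{\lambda\leq0}\phi_\lambda$ into eigenvectors of $\ad s_\sigma$. Along $\Gamma$,
$$
0=\tr(s_\sigma[\phi,\phi^*])=\sum_{\lambda\leq0}\lambda|\phi_\lambda|^2 ,
$$
so $s_\sigma$ commutes with $\phi$ there. By \eqref{eq:CW} and \eqref{eq:crit}, $\deg(\sigma,s)\geq0$. In case of equality all the $\pi_k$ are holomorphic, and so is $s_\sigma$. The holomorphic section $[s_\sigma,\phi]$ vanishes on $\Gamma$, hence everywhere. This proves polystability.

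Suppose that two cameral data give the same Higgs bundle, with metrics $h$ and $he^s$. Both are adapted, so $s$ commutes with $\phi$ along $\Gamma$. By \eqref{eq:crit}, the derivative of $\cD(h,he^{ts})$ vanishes at $t=0$ and $t=1$. By \eqref{eq:convex}, $\dbar s=0$, and as before $[s,\phi]=0$. So $e^{s/2}$ is an automorphism of $(E,\phi)$ relating the two metrics.

Thus every isomorphism between the Higgs bundles of two data is a unitary isomorphism composed with some $e^{s/2}$, where $is$ is an infinitesimal unitary automorphism. A unitary isomorphism is parallel on each piece and preserves $\phi$. It is therefore determined by its effect on the base frame, which is an element of $M$ conjugating one datum to the other. Conversely, any such element defines a unitary isomorphism. Both remaining statements follow.
\end{proof}

\subsection{Existence}\label{sec:existence}
\begin{prop}\label{prop:approx}
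Let $(E,\phi)$ be polystable with $\chi(\phi)=b$. There is a constant $C$ such that, for every $\eps>0$, $(E,\phi)$ is isomorphic to the Higgs bundle of a configuration with $\|m_j'\|_{L^2(0,2\pi)}\leq C\sqrt\eps$ for all $j$.
\end{prop}
\begin{proof}
Fix a flat adapted metric $h_0$. For an adapted metric $h=h_0e^s$, put
$$
\cD_\eps(h)=\cD(h_0,h)+\frac\eps2\int_\Gamma|s|^2\,dt .
$$
Constants denoted by $C$ do not depend on $\eps$.

\emph{Step 1: a lower bound.} Let $h$ be adapted, and let $h^\flat$ be the flat broken metric which agrees with $h$ on $\Gamma$. By \eqref{eq:jump} and \eqref{eq:Don}, $\cD(h^\flat,h)\geq0$. So passing to $h^\flat$ increases neither $\cD(h_0,\cdot)$ nor $\cD_\eps$.

Let $h_1$ be the metric of Theorem \ref{thm:HK}. The functional $\cD(h_1,h)+\|\phi\|_h^2$ is convex along the paths $h_1e^{ts}$ and is critical at $h_1$, so it is bounded below. If $h$ is flat and adapted, $|\phi|_h$ is bounded in terms of $b$ alone, by Lemmas \ref{lm:config} and \ref{lm:compact}. Hence $\cD(h_0,h)\geq-C$ for all adapted $h$.

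\emph{Step 2: a bounded minimising sequence.} Write $J_{h_0}=J_0\,dt$ and choose $R>\eps^{-1}\sup|J_0|$. Choose a smooth function $\kappa:[0,\infty)\to[0,R+1]$ with $0\leq\kappa'\leq1$ and $\kappa(x)=x$ for $x\leq R$. Replace $s$ by $fs$, where $f=\kappa(|s|)/|s|\in(0,1]$. The metric remains adapted, and we claim that $\cD_\eps$ does not increase.

The integrand over $\Gamma$ is $i\tr(sJ_0)+\eps|s|^2/2$. It increases along rays in the region $|s|\geq R$, so the replacement does not increase it. Now consider the last term of \eqref{eq:Don}. An entry of $\dbar s$ with $x=\lambda_k-\lambda_l\neq0$ is multiplied by $f$, and
$$f^2\Psi(fx)=(e^{fx}-1-fx)/x^2\leq\Psi(x).$$
The entries with $\lambda_k=\lambda_l$ all have weight $\Psi(0)$. Their component along $s$ is multiplied by $\kappa'$, and their component orthogonal to $s$ by $f$. This proves the claim.

Truncating and then flattening, we obtain a minimising sequence $h_n=h_0e^{s_n}$ for $\cD_\eps$, consisting of flat adapted metrics with $|s_n|\leq R+1$ on $\Gamma$ and $\cD_\eps(h_n)\leq\cD_\eps(h_0)=0$. Since $h_0$ and $h_n$ are flat, $\tr e^{s_n}$ and $\tr e^{-s_n}$ are subharmonic on each piece. So $s_n$ is uniformly bounded on $X$. By \eqref{eq:Don}, $\dbar s_n$ is then bounded in $L^2$. These two bounds depend on $\eps$. Step 1 also gives
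\begin{equation}\label{eq:L2}
\eps\,\|s_n\|_{L^2(\Gamma)}\leq C\sqrt\eps .
\end{equation}

\emph{Step 3: passing to the limit.} Let $(\rho_n,\psi_n,m_n)$ be a configuration of $h_n$, and put $k_n=k_{\psi_n}$. We omit the index $j$. The parallel unitary frames of $h_n$ and $h_0$ are related by $e_n^\pm=e_0^\pm g_n^\pm$. Here $g_n^+$ is a holomorphic $H$-valued map on the disc, and $g_n^-$ is one on the universal cover of $\Sigma$, equivariant for $\rho_0$ and $\rho_n$. In the frames $e_0^\pm$ we have
$$
e^{-s_n}=g_ng_n^*,\qquad\partial(e^{-s_n})=(\partial g_n)g_n^* .
$$
So the $g_n^\pm$ and their inverses are bounded in $L^\infty\cap W^{1,2}$ on compact sets, boundary included. Their boundary values are therefore bounded in $L^\infty\cap W^{1/2,2}_{loc}$, which is an algebra. By \eqref{eq:glue},
\begin{equation}\label{eq:match}
k_0\,m_0\,g_n^-=g_n^+\,k_n\,m_n .
\end{equation}
The $k_n$ are bounded in $C^\infty_{loc}$ by Lemma \ref{lm:compact}. Hence $m_n$ is bounded in $W^{1/2,2}_{loc}$.

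Pass to a subsequence such that $\rho_n\to\rho$, $\psi_n\to\psi$, $m_n\to m$ in $L^2_{loc}$, and $g_n^\pm\to g^\pm$ weakly in $W^{1,2}$. The boundary values of $g_n^\pm$ then converge in $L^2_{loc}$. The limits satisfy \eqref{eq:period} and \eqref{eq:match} almost everywhere.

\emph{Step 4: the derivative of $m$.} Let $\eta:\R\to\End(V\otimes\C)$ be smooth and supported in an interval of length less than $2\pi$. Define a section $\xi_n$ of $\ad E$ on the corresponding arc of $\partial D$ by
$$
\xi_n=i\pr(m_n^{-1}\eta)\quad\text{in the frame }e_n^-,
$$
and extend it by zero to $\Gamma$. It is $h_n$-Hermitian and commutes with $\phi$. By Step 3 it is bounded in $L^\infty\cap W^{1/2,2}$, in both frames $e_n^\pm$. Extend it harmonically to the disc in the frame $e_n^+$. Extend it to $\Sigma$ by a harmonic extension in the frame $e_n^-$ multiplied by a cut-off function. We get Hermitian sections $\xi_n$ on $X$, smooth on each piece, with $\sup|\xi_n|$ and $\|\dbar\xi_n\|_{L^2}$ bounded independently of $n$.

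The metrics $h_ne^{\tau\xi_n}$ are adapted. By \eqref{eq:prJ},
$$
i\int_\Gamma\tr(\xi_nJ_{h_n})=-\int\langle m_n^{-1}\eta,m_n^{-1}m_n'\rangle\,dt=\int\langle\eta',m_n\rangle\,dt .
$$
The function $|s|$ is the distance from $h_0$ to $h_0e^s$ in the symmetric space $H/K$, so it changes by at most $|\tau\xi_n|$. Using \eqref{eq:Don} and \eqref{eq:L2} we get, for $|\tau|\leq1$,
$$
\cD_\eps(h_ne^{\tau\xi_n})-\cD_\eps(h_n)\leq\tau\int\langle\eta',m_n\rangle\,dt+C\sqrt\eps\,|\tau|\,\|\eta\|_{L^2}+C_{\eps,\eta}\,\tau^2 .
$$
The sequence is minimising, so the lower limit of the left side is non-negative. Let $n\to\infty$, and then let $\tau\to0$ with either sign. We find
$$
\Big|\int\langle\eta',m\rangle\,dt\Big|\leq C\sqrt\eps\,\|\eta\|_{L^2}.
$$
Thus $m\in W^{1,2}_{loc}$, with the required bound on $m'$.

So $(\rho,\psi,m)$ is a configuration. The maps $g^\pm$ are bounded holomorphic isomorphisms from its Higgs bundle to $(E,\phi)$ over the pieces, and their boundary values agree by \eqref{eq:match}. Together they form a $W^{1,2}$ solution of the Cauchy--Riemann equation on $X$, which is a holomorphic isomorphism.
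\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:inj} and Lemma \ref{lm:cont}, gluing defines a continuous injection $\Cam_b/M\to\cM_b$.

Let $(E,\phi)\in\cM_b$, and take the configurations of Proposition \ref{prop:approx} with $\eps\to0$. Since $N$ and the $Y_j$ are compact, a subsequence converges to a configuration whose $m_j$ are constant. Replacing $\psi_j$ by $\Ad(m_j^{-1})\psi_j$ and $m_j$ by $1$ turns the limit into a cameral datum, without changing its Higgs bundle. That Higgs bundle is polystable. By Lemma \ref{lm:cont}, its class is the limit of the constant sequence $[(E,\phi)]$. As $\cM(G_\R)$ is Hausdorff, the two classes are equal, so the map is onto.

A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. The statement on automorphisms is part of Proposition \ref{prop:inj}.
\end{proof}

\section{The generic fibre}\label{sec:generic}

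From now on $L$ is base point free of degree $\ell>0$. We assume $R^+\neq\emptyset$; otherwise $M=K$ and Theorem \ref{thm:generic} is the classical description of polystable $H$-bundles by flat $K$-bundles.

We say that $b$ is \textbf{transversal} if its discriminant has simple zeros. The evaluation map $X\times\cA\to\la\otimes L/W$ is a surjective submersion, so by Bertini's theorem the transversal points form a non-empty Zariski open subset of $\cA$. For such $b$ there are $d=2\ell|R^+|$ branch points. Each maps to a smooth point of the discriminant divisor, so it has a standard disc with $n=1$.

\subsection{The equation}
Put
$$
Z=M^{2g}\times\prod_{\beta\in R^+}(S_\beta\times S_\beta)^\ell ,
$$
and let $\Phi:Z\to M$ be the left side of \eqref{eq:main}, for any fixed order on $R^+$. It takes values in $M$ because $\mu_\beta(u)$ represents $s_\beta$.

\begin{thm}\label{thm:generic}
For every transversal $b$, the fibre $\cM_b$ is homeomorphic to $\Phi^{-1}(1)/M$.
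\end{thm}
\begin{proof}
Take a standard disc around each branch point. By Theorem \ref{thm:main}, Proposition \ref{prop:sphere} and Lemma \ref{lm:mu}, it suffices to find generators of $\pi_1(\Sigma)$ with two properties. The $\gamma_i$ and $\gamma_i'$ must have trivial monodromy. The $c_j$ must come in consecutive pairs with monodromy $(s_\beta,s_\beta)$, in the given order, with $\ell$ pairs for each $\beta$. The set of transversal points is connected, and generators can be carried along a path in it by an isotopy of $X$. So it is enough to treat one transversal $b$.

Choose $v\in\la\otimes H^0(X,L)$ general. The sections $\beta(v)$, $\beta\in R^+$, then have simple and pairwise disjoint zeros. Surround these zeros by small disjoint discs, and take $b$ transversal and close to $\chi(v)$. Outside these discs $b$ lifts to a section of $\la\otimes L$ close to $v$, so the cameral cover is trivial there. The disc around a zero of $\beta(v)$ contains two branch points. Both have monodromy $s_\beta$ on the sheet just found, since $\beta$ is the only element of $R^+$ which vanishes on $v$ at the centre. Choose the $\gamma_i$ and $\gamma_i'$ outside the small discs, and arcs which reach these discs in the given order.
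\end{proof}

\begin{ex}
In real rank one there are $2\ell$ copies of a single sphere:
$$
\begin{array}{c|c|c}
G_\R&M&S_\beta\\ \hline
\mathrm{SL}(2,\R)&\{\pm1\}&S^0\\
\mathrm{SL}(2,\C)&\mathrm U(1)&S^1\\
\mathrm{SO}_0(n,1)&\mathrm{SO}(n-1)&S^{n-2}\\
\mathrm{PU}(n,1)&\mathrm U(n-1)&S^{2n-2}\\
\mathrm{Sp}(n,1)&\mathrm{Sp}(1)\times\mathrm{Sp}(n-1)&S^{4n-2}\\
\mathrm F_{4(-20)}&\mathrm{Spin}(7)&S^{14}
\end{array}
$$
\end{ex}

\begin{ex}
Let $G_\R=\mathrm{SU}(2,1)$ and $\ell=2g-2$. Then $\m_\R=\C^2$, $\nu_\beta=(1,0)$, and $M$ is the circle generated by $\zeta=\mathrm{diag}(i,-2i,i)$. For $u=(iy,w)\in S^2$ we may take
$$
\xi=\begin{pmatrix}iy&-\bar w&0\\ w&-iy&0\\0&0&0\end{pmatrix},\qquad\mu_\beta(u)=\mathrm{diag}(-1,-1,1)\exp(-\pi y\zeta/2).
$$
Equation \eqref{eq:main} says that the heights $y_j$ of $4g-4$ points of $S^2$ add up to a multiple of $4$. Hence
$$
\cM_b\cong\bigsqcup_{|e|\leq g-1}\mathrm U(1)^{2g}\times\Big\{(u_j)\in(S^2)^{4g-4}:\sum y_j=4e\Big\}\Big/\mathrm U(1).
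$$
The range of $e$ is the Milnor--Wood inequality, and the last factor is the quotient of $(\mathbb P^1)^{4g-4}$ found by Na \cite{Na}. The points with $y_j=\pm1$ are the Higgs fields which are not regular at the $j$-th branch point.
\end{ex}

\subsection{Connected components}
Assume that $G_\R$ is semisimple, and let $\wt K$ be the universal cover of $K$. Commutators lift canonically to $\wt K$. So does $\mu_\beta$, since $\mu_\beta(u)$ is the endpoint of a path from $1$. This gives a continuous lift $\wt\Phi:Z\to\wt K$ of $\Phi$. On $\Phi^{-1}(1)$ it takes values in $\pi_1(K)$. By \eqref{eq:glue} and the usual clutching description, it is the topological type of $E$, up to a choice of sign.

Let $n_1$ be the number of $\beta\in R^+$ with $d_\beta=1$. Let $F_0\subset\pi_0(M)$ be the subgroup acting trivially on the corresponding $n_1$ lines $\lp_\beta$. Let $\Pi$ be the image of $\pi_1(M)\to\pi_1(K)$.

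\begin{thm}\label{thm:components}
Let $G_\R$ be semisimple and $b$ transversal.
\begin{enumerate}
\item The connected components of $\cM_b$ are irreducible. Two points lie in the same component if and only if they have the same topological type and the same image in the finite set $\pi_0(Z)/M$.
\item If no simple factor of $\g_\R$ is Hermitian of non-tube type, the number of components is
$$
2^{2\ell n_1}\,|\pi_0(M)|^{2g-2}\,|F_0|\,|\Pi| .
$$
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\mathfrak F$ be the stack of all Higgs bundles over $b$, semistable or not. For any such bundle, $d\chi$ is onto along $\phi$. At a branch point this follows from Proposition \ref{prop:sphere}, applied to a flat adapted metric: in the chart \eqref{eq:chart} we have $\chi(v'+\eta)=(v',\tr\eta^2)$, and $\eta(0)\neq0$. So deformations in $\mathfrak F$ are governed by the complex of vector bundles $\ad E\to\ker d\chi_\phi$. Its cokernel is torsion by \eqref{eq:orbit}, so its second hypercohomology vanishes and $\mathfrak F$ is smooth. Each connected component of $\mathfrak F$ is thus irreducible. So is the image in $\cM_b$ of its semistable part, if that part is not empty.

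The two invariants are locally constant on $\Phi^{-1}(1)/M$. It therefore suffices to show that two points $z_0,z_1\in\Phi^{-1}(1)$, which lie in the same component of $Z$ and have $\wt\Phi(z_0)=\wt\Phi(z_1)$, lie in the same component of $\mathfrak F$.

Join them by a smooth path $z_\tau$ in $Z$. The loop $\Phi(z_\tau)$ in $M$ is contractible in $K$. We may add to the path a loop in $Z$ in which one variable runs around a circle $S_\beta$ with $d_\beta=2$. By Lemma \ref{lm:Lie}(2), after doing so finitely many times the loop $\Phi(z_\tau)$ is contractible in $M$.

Let $z\in Z$ have sphere variables $u_1,\dots,u_d$, and let $m:[0,2\pi]\to M$ be a smooth path from $1$ to $\Phi(z)^{-1}$. These define a configuration: take $\rho$ as for a cameral datum, except that $\rho(c_d)=\mu(u_d)\Phi(z)^{-1}$, and take $m_d=m$ and $m_j=1$ for $j<d$. Apply this to $z_\tau$ and $m(t)=\Phi(z_{\tau t/2\pi})^{-1}$. At $\tau=1$, contract the loop $m$. We obtain a path of configurations from $z_0$ to $z_1$. By Lemma \ref{lm:cont} it stays in one component of $\mathfrak F$.

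(2) Let $Z'$ be a component of $Z$ with $\Phi(Z')\subset M^0$, and let $\widehat M\subset\wt K$ be the connected subgroup with Lie algebra $\lc$. The set $\wt\Phi(Z')$ lies in one coset of $\widehat M$, and we claim that it fills this coset.

By Got\^o's theorem \cite{Goto}, every element of a compact connected semisimple group is a commutator. Each component of $M$ contains a central element by Lemma \ref{lm:Lie}(1). So by varying $A_1$ and $B_1$ we can multiply $\wt\Phi$ by any element of the derived group of $\widehat M$. Next let $\zeta$ lie in the centre $\z$ of $\lc$, on which $M$ acts trivially. Replacing $u_{\beta1}$ by $\Ad(\exp\zeta)u_{\beta1}$ multiplies $\wt\Phi$ by $\exp(\zeta-s_\beta\zeta)$. By Lemma \ref{lm:Lie}(3) these vectors span $\z$. The claim follows. The coset meets $\pi_1(K)$ in a coset of $\Pi$, so exactly $|\Pi|$ topological types occur on $Z'\cap\Phi^{-1}(1)$.

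It remains to count the $M$-orbits of such components $Z'$. We have $\pi_0(Z)=\pi_0(M)^{2g}\times\{\pm1\}^{2\ell n_1}$. Consider the factors of $\Phi$ in the elementary abelian $2$-group $\pi_0(M)$. The commutators are trivial. If $d_\beta\geq2$, then $\mu_\beta(u)\mu_\beta(u')$ is trivial, by Lemma \ref{lm:mu} and the connectedness of $S_\beta$. If $d_\beta=1$, it is $\mu_\beta(u)^2$ for $u'=u$ and $1$ for $u'=-u$. These squares generate $\pi_0(M)$ by Lemma \ref{lm:Lie}(1). So there are $2^{2\ell n_1}|\pi_0(M)|^{2g-1}$ components $Z'$. The group $\pi_0(M)$ permutes them, and every stabiliser is $F_0$. This gives the formula.
\end{proof}

\begin{ex}
Let $\ell=2g-2$. The formula gives $2^{6g-5}$ points for $\mathrm{SL}(2,\R)$, $2^{16(g-1)}$ points for $\mathrm{SL}(3,\R)$, and $|\pi_1(G)|$ components for a complex group $G$, as expected from spectral data. For $\mathrm F_{4(-20)}$ and $\mathrm E_{6(-26)}$ the generic fibre is irreducible. For a simple Hermitian group of non-tube type we have $n_1=0$, so $Z$ is connected. By (1), the generic fibre is then irreducible in each topological type which occurs. For $\mathrm U(p,q)$ with $p\neq q$, the corresponding statement is proved in \cite{FP}.
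\end{ex}

\appendix
\section{Lie theory}\label{sec:Lie}

\begin{lm}\label{lm:Lie}
Let $G_\R$ be semisimple, and let $\z$ be the centre of $\lc$.
\begin{enumerate}
\item Every component of $M$ contains a central element of order at most $2$. The group $\pi_0(M)$ is generated by the elements $\mu_\beta(u)^2$ with $d_\beta=1$.
\item The kernel of $\pi_1(M)\to\pi_1(K)$ is generated by the loops $S_\beta\to M$, $u\mapsto\mu_\beta(u)\mu_\beta(u_0)^{-1}$, with $d_\beta=2$. The subgroup generated by each of them is stable under conjugation by $M$.
\item If no simple factor of $\g_\R$ is Hermitian of non-tube type, then $\z=\sum_\beta(1-s_\beta)\z$ and $\Pi$ is finite.
\end{enumerate}
\end{lm}
\begin{proof}
(1) We have $M=M^0\cdot(K\cap\exp i\la_\R)$ by \cite[\S VII.5]{Knapp}, which gives the first statement. Since $K$ is connected, $\pi_1(K/M)\to\pi_0(M)$ is onto. The closures of the one-dimensional Bruhat cells of $K/M$ are the circles $K_\beta/M$ with $\beta$ simple and $d_\beta=1$. The horizontal lift of such a circle ends at $\exp(2\pi\xi)=\mu_\beta(u)^2$.

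(2) Let $d_\beta=2$. The horizontal lifts of the meridians form a disc in $K_\beta$, with boundary $\mu_\beta(S_\beta)$, which covers $K_\beta/M=S^2$ with degree one. So the loop in the statement generates the kernel $\Lambda_\beta$ of $\pi_1(M)\to\pi_1(K_\beta)$. This kernel is stable under $M$. We must show that the $\Lambda_\beta$ generate the kernel of $\pi_1(M)\to\pi_1(K)$.

Let $G$ be the complexification of $G_\R$ in $\mathrm{GL}(V\otimes\C)$, and let $\theta$ be the Cartan involution. Choose a $\theta$-stable maximal torus whose Lie algebra contains $\la$. Let $X_*$ be its cocharacter lattice, $Q$ the coroot lattice of $G$, and $Q_0$ that of $M^0$. Then $\pi_1(M)=X_*^\theta/Q_0$, and the kernel of $\pi_1(M)\to\pi_1(G)$ is $Q^\theta/Q_0$.

We use the Satake diagram \cite[Ch.~X]{Helgason}. The group $Q/Q_0$ is free on the white simple coroots, and $\theta$ acts on it by $\alpha^\vee\mapsto-\alpha'^\vee$. Here $\alpha'$ is the node joined to $\alpha$ by an arrow, or $\alpha$ itself if there is no arrow. So $Q^\theta/Q_0$ is free on the elements $\delta_\alpha=\alpha^\vee+\theta\alpha^\vee$, one for each arrow. Up to a factor $i$, their projections to $\z$ form a basis of $\z$.

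Let $\beta$ be the restriction of $\alpha$ to $\la$. The rank one subalgebra attached to an arrow is $\mathfrak{sl}(2,\C)$, or $\mathfrak{su}(n,1)$ with $n\geq2$. In the first case $d_\beta=2$ and $\delta_\alpha$ is the coroot of $\mathfrak{su}(2)\subset\mathfrak{sl}(2,\C)$, so $\delta_\alpha\in\Lambda_\beta$. The second case occurs exactly once in each factor $\mathfrak{su}(p,q)$ with $p\neq q$, $\mathfrak{so}^*(4k+2)$ or $\mathfrak e_{6(-14)}$, and in no other factor. These are the Hermitian factors of non-tube type.

For such a factor let $I$ span the centre of its compact part. Then $\pr I$ lies in $\z$, and it is not zero because the type is non-tube \cite{KW}. Pairing with $I$ defines a homomorphism $\pi_1(K)\to\R$. It vanishes on the $\delta_\alpha$ of the first kind and on those of the other factors. So it does not vanish on the remaining $\delta_\alpha$. Therefore the $\delta_\alpha$ of the second kind are linearly independent in $\pi_1(K)$, and the kernel of $\pi_1(M)\to\pi_1(K)$ is generated by those of the first kind.

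(3) Now all arrows are of the first kind. The kernel in (2) has finite index in $\pi_1(M)$, so $\Pi$ is finite. The Weyl element of the subalgebra $\mathfrak{su}(2)$ represents $s_\beta$ and sends $\delta_\alpha$ to $-\delta_\alpha$. So each element of the above basis of $\z$ lies in some $(1-s_\beta)\z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998).
\bibitem{BS} D. Baraglia and L. P. Schaposnik, \emph{Cayley and Langlands type correspondences for orthogonal Higgs bundles}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002).
\bibitem{Don} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992).
\bibitem{Fruh} A. Fr\"uh, \emph{The singular Hitchin fibration, cameral data, and representation theory}, arXiv:2602.00274.
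\bibitem{FP} A. Fr\"uh and A. Pe\'on-Nieto, \emph{Spectral and cameral data for $\mathrm U(p,q)$-Higgs bundles via central gerbe extensions}, arXiv:2612.22022.
\bibitem{GGM} O. Garc\'ia-Prada, P. B. Gothen and I. Mundet i Riera, \emph{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.
\bibitem{GP} O. Garc\'ia-Prada and A. Pe\'on-Nieto, \emph{Higgs bundles, abelian gerbes and cameral data}, arXiv:1902.06139.
\bibitem{Goto} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949).
\bibitem{HM} T. Hameister and B. Morrissey, \emph{The Hitchin fibration for symmetric pairs}, arXiv:2407.00961.
\bibitem{Helgason} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
\bibitem{SDE} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
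\bibitem{Duke} N. J. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).
\bibitem{HS} N. J. Hitchin and L. P. Schaposnik, \emph{Nonabelianization of Higgs bundles}, J. Differential Geom. 97 (2014).
\bibitem{HJS} J. Hurtubise, L. Jeffrey and R. Sjamaar, \emph{Group-valued implosion and parabolic structures}, Amer. J. Math. 128 (2006).
\bibitem{Knapp} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{KP} F. Knop and K. Paulus, \emph{(Quasi-)Hamiltonian manifolds of cohomogeneity one}, arXiv:1910.01947.
\bibitem{KW} A. Kor\'anyi and J. A. Wolf, \emph{Realization of hermitian symmetric spaces as generalized half-planes}, Ann. of Math. 81 (1965).
\bibitem{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).
\bibitem{MW} E. Meinrenken and C. Woodward, \emph{Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. 50 (1998).
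\bibitem{Na} X. Na, \emph{Spectral data for $\mathrm{SU}(1,2)$ Higgs bundles}, arXiv:2111.00733.
\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).
\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem{PN} A. Pe\'on-Nieto, \emph{Cameral data for $\mathrm{SU}(p+1,p)$-Higgs bundles}, arXiv:1506.01318.
\bibitem{Schap} L. P. Schaposnik, \emph{Spectral data for $G$-Higgs bundles}, thesis, arXiv:1301.1981.
\bibitem{Schmitt} A. Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Math. Soc., 2008.
\bibitem{Seidel} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).
\bibitem{Simpson} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).
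\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).
\end{thebibliography}
\end{document}
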